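\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Der}{Der}

\begin{document}

\title[The Yoshinaga-type criterion for plus-one generation]
{A short proof of the Yoshinaga-type criterion for plus-one generated line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the $2\times 2$ minors of the Ziegler restriction map, we give an elementary proof, valid over any field, of the criterion of Abe, Ibadula and M\u{a}cinic for plus-one generated plane arrangements. We also give a short proof of their theorem on the combinatorial nature of near freeness.
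\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\A$ be a non-empty finite set of planes through the origin in $V=\kk^3$, where $\kk$ is a field. Put $S=\kk[x,y,z]$ and fix an equation $\alpha_H\in V^*$ for each $H\in\A$. The logarithmic derivations of $\A$ form the graded module
$$
D(\A)=\{\theta\in\Der S \mid \theta(\alpha_K)\in S\alpha_K \text{ for all } K\in\A\},
$$
and $\A$ is {\it free} when this module is. For $H\in\A$, write $D_H(\A)$ for the submodule of derivations that annihilate $\alpha_H$.

Let $\A^H$ be the set of lines cut out on $H$ by the other planes of $\A$. For $X\in\A^H$, let $m^H(X)$ be the number of planes of $\A\setminus\{H\}$ containing $X$, and let $\alpha_X$ be an equation of $X$ in $R=S/(\alpha_H)$. The {\it Ziegler restriction} $(\A^H,m^H)$ has the derivation module
$$
D(\A^H,m^H)=\{\delta\in\Der R\mid \delta(\alpha_X)\in R\,\alpha_X^{m^H(X)} \text{ for all } X\in\A^H\}.
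$$
This is a graded free $R$-module of rank two, and the degrees $e_1\le e_2$ of a homogeneous basis, called its {\it exponents}, add up to $|\A|-1$, see \cite{Z}. Reduction modulo $\alpha_H$ gives the {\it Ziegler restriction map}
$$
\pi_H: D_H(\A)\longrightarrow D(\A^H,m^H).
$$

The cokernel of $\pi_H$ detects freeness. Write the characteristic polynomial of $\A$, an invariant of the intersection lattice $L(\A)$, as $(t-1)\chi_0(\A,t)$, where $\chi_0(\A,t)=t^2-(|\A|-1)t+b_2^0(\A)$.

\begin{theorem}[Yoshinaga, \cite{Y}]
\label{thm:Y}
For every $H\in\A$ one has $\dim_\kk\Coker\pi_H=b_2^0(\A)-e_1e_2$. This number vanishes exactly when $\A$ is free.
\end{theorem}

Abe, Ibadula and M\u{a}cinic found an analogue for the {\it plus-one generated} arrangements of \cite{A0}, whose definition is recalled in Section \ref{sec:prelim}. It involves the following property.

\medskip
\noindent{\bf [P]} For some $H\in\A$ there are a basis $\delta_1,\delta_2$ of $D(\A^H,m^H)$ and a non-zero linear form $\alpha\in R$ such that
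$$
R\delta_1+R\,\alpha\delta_2\ \subseteq\ \im\pi_H\ \subsetneq\ R\delta_1+R\delta_2 .
$$

\noindent The basis is not ordered by degree, so this covers both alternatives listed in \cite{AIM}. As in the proof given there, $\alpha$ has to be non-zero on $H$, see Example \ref{ex:five}.

\begin{theorem}[{\cite[Theorem 1.6]{AIM}}]
\label{thm:main}
The arrangement $\A$ is plus-one generated if and only if {\bf [P]} holds.
\end{theorem}

Our main purpose is to give a simpler proof of this theorem, in Section \ref{sec:pog}. To obtain {\bf [P]}, the original proof classifies the splitting types of the logarithmic bundle, using \cite{AD, DS0}, and shows that at most one $H$ has the exceptional type. It then builds a basis case by case, according to the splitting type and to coincidences among the degrees of the generators. The first two steps were later shortened by M\u{a}cinic and Vall\`es in \cite{MaV}.

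We replace all three steps by one observation: the ideal of $2\times2$ minors of $\pi_H$ is generated by the coefficients of the plus-one relation, taken modulo $\alpha_H$. Property {\bf [P]} says just that this ideal is proper and contains a non-zero linear form, and the converse implication is read off from the same ideal. Beyond the set-up above, we use only Cramer's rule, unique factorization and the graded Nakayama lemma. There are no vector bundles, degree formulas or case distinctions, and Theorem \ref{thm:Y} is not needed.

The closest earlier ideas concern minors over $S$. In the spirit of the Hilbert--Burch theorem, Chu \cite{C} identifies the coefficients of the plus-one relation with Saito determinants divided by the equation of $\A$, and derives a criterion for plus-one generation. That proof uses Saito's criterion, the bound $\operatorname{pd}D(\A)\le1$ and a formula for graded Betti numbers. M\u{a}cinic \cite{M} shows that a non-free complex plane curve is plus-one generated exactly when one such quotient is a non-zero linear form, by reduction to the numerical characterization of these curves in \cite{DS0}. Our condition on minors is the counterpart of hers on $H$. The gain from working on $H$ is that a homogeneous ideal in two variables which contains a linear form can be written down at once, together with its relations.

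In Section \ref{sec:nfree} we apply the argument to the other theorem of \cite{AIM} stated in its introduction, on the {\it nearly free} arrangements of \cite{DS1}.

\begin{theorem}[{\cite[Theorem 1.4]{AIM}}]
\label{thm:comb}
Suppose that $\kk=\C$ and $\chi_0(\A,t)=(t-n)(t-n-r)+1$, where $r\ge n>0$. Then $L(\A)$ determines whether $\A$ is free, and whether $\A$ is nearly free.
\end{theorem}

Here we use Theorem \ref{thm:Y} and a Jacobian determinant to get one combinatorial formula for the exponents of all Ziegler restrictions. This removes the addition-deletion theorems, the theory of balanced multiplicities and the separate treatment of small arrangements used in \cite{AIM}.

\section{Preliminaries}
\label{sec:prelim}

Our general reference is \cite{OT}. Once $H\in\A$ is chosen, we take coordinates with $\alpha_H=z$, denote reduction modulo $z$ by a bar, and put
$$
R=\kk[x,y],\quad \mm=(x,y),\quad F=D(\A^H,m^H),\quad N=\im\pi_H .
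$$
We also put $Q'=\prod_{K\ne H}\alpha_K$. If all the planes of $\A$ contain the line $y=z=0$, then $\partial_x$ and $Q'\partial_y$ form a basis of $D_H(\A)$. Since
$$
D(\A)=S\theta_E\oplus D_H(\A),
$$
with $\theta_E$ the Euler derivation, such an $\A$ is free. Thus the equations of a non-free arrangement span $V^*$.

The same decomposition identifies every $D_H(\A)$ with $D(\A)/S\theta_E$. So $\theta_E$ can be left out of the next definition, and the same coefficients $f_i$ serve for all $H$.

\begin{definition}
\label{def:pog}
We call $\A$ {\it plus-one generated}, with exponents $a\le b$ and level $d$, if $D_H(\A)$ has minimal homogeneous generators $\theta_1,\theta_2,\theta_3$ of degrees $a,b,d$ whose module of relations is generated by one homogeneous relation
\begin{equation}
\label{eq:rel}
f_1\theta_1+f_2\theta_2+f_3\theta_3=0,
\end{equation}
in which $f_3$ is a non-zero linear form. We call it {\it nearly free} if in addition $b=d$.
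\end{definition}

By minimality, no $f_i$ is a non-zero constant. The following standard lemma moves generators and relations between $D_H(\A)$ and $N$.

\begin{lemma}
\label{lem:lift}
Homogeneous elements $\theta_1,\dots,\theta_s$ minimally generate $D_H(\A)$ if and only if their images minimally generate $N$. In that case, if $Z\subset S^s$ is their module of relations, reduction modulo $z$ identifies $Z/zZ$ with the module of relations among their images.
\end{lemma}

\begin{proof}
As $z$ is coprime to $\alpha_K$ for $K\neq H$, the kernel of $\pi_H$ is $zD_H(\A)$. Hence $N\cong D_H(\A)/zD_H(\A)$, and the first claim is Nakayama's lemma. The sequence $0\to Z\to S^s\to D_H(\A)\to0$ stays exact modulo $z$, because multiplication by $z$ is injective on $D_H(\A)$.
\end{proof}

\begin{definition}
For $u,v\in F$, let $[u,v]\in R$ be their determinant in a homogeneous basis of $F$. Let $J_H\subseteq R$ be the ideal generated by all $[u,v]$ with $u,v\in N$.
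\end{definition}

This homogeneous ideal is the zeroth Fitting ideal of $\Coker\pi_H$. It can be computed in any basis of $F$, since a change of basis multiplies all determinants by a non-zero constant. The next lemma is a form of the finiteness of $\Coker\pi_H$ contained in Theorem \ref{thm:Y}. We prove it directly.

\begin{lemma}
\label{lem:gcd}
No non-constant polynomial divides all the elements of $J_H$.
\end{lemma}

\begin{proof}
If $\A=\{H\}$, then $N=F$ and $J_H=R$. Otherwise take $X\in\A^H$, choose coordinates with $X=\{y=z=0\}$, and put $Q_X=\prod_{K\not\supset X}\alpha_K$. Both $Q_X\partial_x$ and $Q'\partial_y$ lie in $D_H(\A)$. Up to non-zero scalars, their images are $\overline{Q}_X\partial_x$ and $\overline{Q}_X\,y^{m^H(X)}\partial_y$. Since $F\subseteq R\partial_x+R\,y^{m^H(X)}\partial_y$, we get $\overline{Q}_XF\subseteq N$, and so $\overline{Q}_X^{\,2}\in J_H$. Up to a scalar, $\overline{Q}_X=\prod_{Y\in\A^H\setminus\{X\}}\alpha_Y^{m^H(Y)}$, and these products have no common factor as $X$ varies.
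\end{proof}

\section{Plus-one generated arrangements and minors}
\label{sec:pog}

We first express {\bf [P]} in terms of $J_H$.

\begin{lemma}
\label{lem:split}
Let $H\in\A$.
\begin{enumerate}
\item If $N\not\subseteq\mm F$, then $N=R\delta_1\oplus J_H\delta_2$ for some homogeneous basis $\delta_1,\delta_2$ of $F$.
\item Property {\bf [P]} holds at $H$ if and only if $J_H$ is a proper ideal containing a non-zero linear form.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta_1,\delta_2$ is any basis of $F$ with $\delta_1\in N$, then $N=R\delta_1\oplus I\delta_2$ for an ideal $I$, and taking determinants gives $I=J_H$. This proves the direct implication in (2).

For (1), pick a homogeneous $\delta_1\in N\setminus\mm F$. One of its coordinates in a homogeneous basis is a non-zero constant, so $\delta_1$ is itself part of a homogeneous basis, and the previous paragraph applies.

Finally, $N\subseteq\mm F$ would force $J_H\subseteq\mm^2$. So the converse in (2) follows from (1).
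\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{ss:main}

Suppose that $\A$ is plus-one generated, with relation \eqref{eq:rel}. Take any $H\in\A$ and put $u_i=\pi_H(\theta_i)$. Cramer's rule gives
$$
[u_2,u_3]\,u_1+[u_3,u_1]\,u_2+[u_1,u_2]\,u_3=0 .
$$
By Lemma \ref{lem:lift}, this relation equals $h\cdot(\bar f_1,\bar f_2,\bar f_3)$ for some $h\in R$. Its three coefficients generate $J_H$, so $h$ is a non-zero constant by Lemma \ref{lem:gcd}. Therefore
\begin{equation}
\label{eq:J}
J_H=(\bar f_1,\bar f_2,\bar f_3)\subseteq\mm \qquad\text{for every } H\in\A .
\end{equation}
As $\A$ is not free, it contains a plane $H$ other than $\{f_3=0\}$. For any such $H$ the linear form $\bar f_3$ is non-zero, and {\bf [P]} holds by Lemma \ref{lem:split}(2).

Conversely, suppose that {\bf [P]} holds at $H$. By Lemma \ref{lem:split}, we have $N=R\delta_1\oplus J_H\delta_2$ in a homogeneous basis, where $J_H$ is proper and contains a linear form $\alpha\ne0$. Since $R/(\alpha)$ is a polynomial ring in one variable, $J_H=(\alpha,g)$ for some homogeneous $g\in\mm$, and $\alpha\nmid g$ by Lemma \ref{lem:gcd}. Hence $N$ is generated by
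$$
\delta_1,\quad \alpha\delta_2,\quad g\delta_2,
$$
and their relations are the multiples of $(0,-g,\alpha)$. These generators are minimal, because $g,\alpha\in\mm$. By Lemma \ref{lem:lift}, they lift to minimal homogeneous generators of $D_H(\A)$. By the same lemma and Nakayama's lemma, the relations among the lifts are generated by one homogeneous relation reducing to $(0,-g,\alpha)$. Its last coefficient is a non-zero linear form, so $\A$ is plus-one generated.
\qed

\begin{example}
\label{ex:five}
One cannot allow the form $\alpha_H$, which is zero in $R$, in {\bf [P]}. Let $\A$ consist of five generic planes in $\C^3$ and take any $H\in\A$. In the notation of the proof of Lemma \ref{lem:gcd}, a basis of $F$ is given by $\delta_1=\overline{Q}_X\partial_x\in N$ and $\delta_2=x\partial_x+y\partial_y$, so $N=R\delta_1\oplus J_H\delta_2$. An element of $D_H(\A)$ of degree at most $2$ defines a vector field on the plane $z=1$ tangent to four lines. It vanishes at three points of each line, hence along all four lines, hence identically. Thus $J_H\subseteq\mm^2$ for all $H$, and $\A$ is not plus-one generated, although $R\delta_1\subseteq N\subsetneq F$.
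\end{example}

\section{Near freeness and the intersection lattice}
\label{sec:nfree}

To specialize the criterion to nearly free arrangements we need a known property of the relation \eqref{eq:rel}. The division argument below also occurs in \cite[Proposition 3.3]{C}.

\begin{lemma}
\label{lem:coprime}
The coefficients in \eqref{eq:rel} are non-zero and pairwise coprime. In particular $b\le d$, with equality exactly when at least two of them are linear.
\end{lemma}

\begin{proof}
Suppose that an irreducible $h$ divides $f_j$ and $f_k$, where $\{i,j,k\}=\{1,2,3\}$. Then $h\nmid f_i$, for otherwise the generating relation could be divided by $h$. So $\theta_i=h\eta$ with $\eta\in\Der S$, and both $h\eta$ and $f_i\eta=-(f_j/h)\theta_j-(f_k/h)\theta_k$ lie in $D_H(\A)$. No $\alpha_K$ divides both $h$ and $f_i$, so $\eta\in D_H(\A)$. This is impossible, as $\theta_i$ is a minimal generator. Finally, pairwise coprime non-units are non-zero and have positive degree.
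\end{proof}

The next statement is the criterion of Abe and Dimca \cite{AD}, with the test line chosen inside $\A$. Over $\C$, that choice is also made possible by the description of jumping lines in \cite{MV}.

\begin{prop}
\label{prop:nfree}
The arrangement $\A$ is nearly free if and only if $\dim_\kk\Coker\pi_H=1$ for some $H\in\A$.
\end{prop}

\begin{proof}
If $\A$ is nearly free, then $f_2,f_3$ are independent linear forms by Lemma \ref{lem:coprime}. Some $\alpha_H$ lies outside their span, as $\A$ is not free. For this $H$, \eqref{eq:J} gives $J_H=\mm$. So $N\not\subseteq\mm F$, and $F/N\cong R/\mm$ by Lemma \ref{lem:split}(1).

If $\dim_\kk F/N=1$, then $N\not\subseteq\mm F$, and Lemma \ref{lem:split}(1) gives $J_H=\mm$. So {\bf [P]} holds, and the polynomial $g$ in \S\ref{ss:main} is linear. The relation obtained there then has two linear coefficients.
\end{proof}

From now on $\kk=\C$ and $|\A|\ge2$. For $H\in\A$, consider the number
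$$
c_H=\min\Bigl\{\,|\A|-|\A^H|,\ \ |\A|-1-\max_{X\in\A^H}m^H(X)\Bigr\},
$$
which can be read off from $L(\A)$.

The following proposition can be assembled from \cite{WY, AN, A1}. Our direct proof adapts the classical argument bounding the number of invariant lines of a plane vector field of degree $e$ by $3e-1$, see \cite{AGL}. The Jacobian in it plays the role of the Riemann--Hurwitz formula, which is used in a similar way in \cite[\S12.2]{T}.

\begin{prop}
\label{prop:third}
Let $e$ be the smaller exponent of $(\A^H,m^H)$. Then $e\le c_H$, with equality if $3e\le|\A|-1$.
\end{prop}

\begin{proof}
A derivation $g(x\partial_x+y\partial_y)$ lies in $F$ exactly when $\alpha_X^{m^H(X)-1}$ divides $g$ for all $X$. For $0\neq v\in H$, the derivation $g\partial_v$ lies in $F$ exactly when $\alpha_X^{m^H(X)}$ divides $g$ for all $X$ not containing $v$. So $c_H$ is the least degree of a non-zero element of $F$ of one of these two shapes, and $e\le c_H$.

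Assume $3e\le|\A|-1$, and let $\delta=p\partial_x+q\partial_y\in F$ be non-zero and homogeneous of degree $e$. It suffices to show that $\delta$ has one of the two shapes. This is clear for $e=0$. For $e>0$, put
$$
U=xq-yp,\qquad W=p_xq_y-p_yq_x .
$$
Up to non-zero scalars, $U$ and $W$ do not depend on the linear coordinates. Taking $\alpha_X=y$, we have $y^{m^H(X)}\mid q$, so $y\mid U$ and $y^{m^H(X)-1}\mid W$. Hence the form $UW$, of degree $3e-1$, is divisible by $\prod_X\alpha_X^{m^H(X)}$, of degree $|\A|-1\ge3e$. It follows that $UW=0$.

If $U=0$, then $\delta$ has the first shape. If $W=0$, Euler's formula gives
$$
e(qp_x-pq_x)=yW=0,\qquad e(pq_y-qp_y)=xW=0 .
$$
So $q=0$ or $p/q$ is constant, and $\delta$ has the second shape.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comb}}
\label{ss:comb}

Comparing coefficients in $\chi_0$ gives $|\A|-1=2n+r$. Take any $H\in\A$ and let $e$ be the smaller exponent of $(\A^H,m^H)$. By Theorem \ref{thm:Y},
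\begin{equation}
\label{eq:coker}
0\le\dim_\C\Coker\pi_H=\chi_0(\A,e)=1-(e-n)(n+r-e).
\end{equation}
Since $2e\le2n+r$, we have $e-n\le n+r-e$, so \eqref{eq:coker} forces $e\le n+1$. If $e\le n$, then $3e\le2n+r$, and $e=c_H$ by Proposition \ref{prop:third}. Otherwise $e=\lfloor n\rfloor+1$, and $e\le c_H$ by the same proposition. In both cases
\begin{equation}
\label{eq:e}
e=\min\{c_H,\lfloor n\rfloor+1\}.
\end{equation}
Thus $L(\A)$ determines $\dim_\C\Coker\pi_H$ for every $H\in\A$. These dimensions decide freeness by Theorem \ref{thm:Y}, and near freeness by Proposition \ref{prop:nfree}.
\qed

\begin{corollary}
In the situation of Theorem \ref{thm:comb}, with $n$ and $r$ integers, $\A$ is nearly free if and only if $c_H=n$ for some $H\in\A$. It is free if and only if $r=2$ and $c_H>n$ for some $H\in\A$.
\end{corollary}

\begin{proof}
As $e<n+r$, the dimension in \eqref{eq:coker} equals $1$ exactly when $e=n$. It equals $0$ exactly when $r=2$ and $e=n+1$. Now apply \eqref{eq:e}.
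\end{proof}

\end{document}
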